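\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}

\title[Competing Prion Strains]
{A Threshold Theorem with Exact Rates for Competing Prion Strains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

\noindent
{\footnotesize The threshold theorem of Engler, Pr\"uss and Webb for prion
proliferation is extended to any number of strains competing for one pool of
monomers. Each strain has its own rates and critical length, its elongation may
saturate, and its polymers may join at a rate which is affine in their lengths.
For all parameter values, every solution in the natural phase space converges
to an equilibrium, and an explicit rule gives the surviving strains.

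The distance to the limit is comparable, from above and below, to that of
finitely many moments. This yields the exact exponential rate of convergence.
For the original model it also gives the rate $1/t$ at the threshold, and it
answers the question of these authors on exponential ergodicity. Two examples
show that the theorem fails for product joining kernels and for general bounded
ones.}

\section{Introduction and Main Results}

In the model of Greer, Pujo-Menjouet and Webb \cite{GPW06}, infectious prions
are polymers which grow by attaching monomers and multiply by splitting. Its
long time behavior was determined by Engler, Pr\"uss and Webb \cite{EPW06}.
The same protein can misfold in several ways, called {\em strains}, which then
compete for the same monomers. We consider $n\geq1$ strains. A polymer of
strain $i$ and length $x$ is subject to the following processes.
\begin{itemize}
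\item It grows with speed $\omega_i(V)$, where $V$ is the number of monomers.
\item It splits with rate $\beta_ix$ at an equi-distributed point. Pieces
shorter than the critical length $x_i$ dissolve into monomers.
\item It is degraded with rate $\mu_i$.
\item It joins polymers of the same strain and length $y$ with rate
$\eta_i(x,y)$.
\end{itemize}
Monomers are produced with rate $\lambda$ and degraded with rate $\gamma$. The
densities $u_i(t,x)$, extended by zero to $x<x_i$, then satisfy
\begin{equation}\label{pde}
\begin{split}
&\dot V=\lambda-\gamma V-\sum_{i=1}^n g_i(V)\int u_i\,dx,\qquad
g_i(V):=\omega_i(V)-\beta_ix_i^2,\\
&\partial_tu_i+\omega_i(V)\partial_xu_i=F_i(u_i)\quad (x>x_i),\qquad
u_i(t,x_i)=0,
\end{split}
\end{equation}
where
\begin{align*}
F_i(u)(x)={}&-(\mu_i+\beta_ix)u(x)+2\beta_i\int_x^\infty u(y)dy\\
&+\int\eta_i(x-y,y)u(x-y)u(y)dy-2u(x)\int\eta_i(x,y)u(y)dy.
\end{align*}
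Except in Section 6 we assume
\begin{equation}\label{hyp}
\omega_i(V)=\frac{\tau_if(V)}{1+\nu_if(V)},\qquad \eta_i(x,y)=a_i+b_i(x+y).
\end{equation}
Here $\lambda,\gamma,\tau_i,\beta_i,\mu_i,x_i>0$ and $\nu_i,a_i,b_i\geq0$ are
arbitrary, and $f\in C^2(\R_+)$ satisfies $f(0)=0$, $f'>0$. The choice
$f(V)=V$ gives mass action and Michaelis--Menten kinetics. The phase space is
the positive cone $Z_+$ of
$$Z=\R\times\prod_{i=1}^nL_1((x_i,\infty);xdx),\qquad
\|z\|=|V|+\sum_i\int x|u_i|dx.$$
Solutions are understood along characteristics and are required to obey the
balance of mass; see Section 3.1. The moments $U_i=\int u_idx$ and
$P_i=\int xu_idx$ then solve
\begin{equation}\label{ode}
\begin{split}
\dot V&=\lambda-\gamma V-\textstyle\sum_ig_i(V)U_i,\\
\dot U_i&=\beta_iP_i-(\mu_i+2\beta_ix_i)U_i-a_iU_i^2-2b_iU_iP_i,\\
\dot P_i&=g_i(V)U_i-\mu_iP_i.
\end{split}
\end{equation}
The {\em moment vector} $m=(V,U_1,P_1,\dots,U_n,P_n)$ lies in the cone
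$K=\{V\geq0,\ P_i\geq x_iU_i\geq0\}$. Strain $i$ is {\em present} if $P_i>0$.
Our starting point is the following result.

\begin{theorem}[\cite{EPW06}]\label{old}
Let $n=1$, $\omega_1(V)=\tau V$, $\eta_1=0$, and write $\beta,\mu,x_0$ for
$\beta_1,\mu_1,x_1$. If $\lambda\beta\tau/\gamma\leq(\mu+\beta x_0)^2$, then
$(\lambda/\gamma,0)$ is globally asymptotically stable in $Z_+$, exponentially
if the inequality is strict. Otherwise there is a unique disease equilibrium,
and it is globally asymptotically stable in $Z_+\setminus(\R_+\times\{0\})$.
\end{theorem}

The proof rests on the analysis of \eqref{ode} in \cite{PPWZ06}. It gives no
rate in the disease case, and \cite[Section 3.3]{EPW06} leaves open whether the
associated linear semigroup converges exponentially. Spectral gaps for linear
growth-fragmentation equations have since been obtained in great generality,
typically with weights heavier than $x$ and without the value of the gap
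\cite{MS16,BG20}. Gabriel \cite{G15} proved a threshold theorem for elongation
proportional to length, with global stability of the disease state when
$\gamma\geq\mu$.

Joining was introduced by Greer, van den Driessche, Wang and Webb
\cite{GDWW07}, who studied the moment equations for one strain and a constant
kernel. Leis and Walker \cite{LW17a,LW17b} proved existence and uniqueness
results for the density. For coagulation-fragmentation equations without
growth and without detailed balance, convergence for nearly constant kernels is
shown in \cite{BT26}. For several strains without joining, Lemarre,
Pujo-Menjouet and Sindi \cite{LPS19} showed that at most one strain can
propagate stably; see \cite{IKST06} for related within-host models. We claim no
novelty for this exclusion principle at the level of \eqref{ode}.

To describe the limits, define the {\em threshold} $V_i$ of strain $i$ by
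$$\beta_i\omega_i(V_i)=(\mu_i+\beta_ix_i)^2,$$
with $V_i=\infty$ if there is no solution. We say that strain $i$ {\em joins}
if $a_i+b_i>0$. For such a strain put
$$\hat U_i(V)=\frac{\beta_i\omega_i(V)-(\mu_i+\beta_ix_i)^2}
{a_i\mu_i+2b_ig_i(V)}\quad\mbox{if }V>V_i,\qquad
\hat U_i(V)=0\quad\mbox{if }V\leq V_i.$$
Note that $g_i(V)>0$ for $V\geq V_i$, and that $g_i\hat U_i$ is continuous and
nondecreasing. Hence
$$\lambda=\gamma V+\sum_{i\ {\rm joins}}g_i(V)\hat U_i(V)$$
has a unique solution $V^\sharp>0$. Let $V_*$ be the smallest of $V^\sharp$ and
the thresholds of the strains which do not join. A strain is {\em neutral} if
it does not join and $V_i=V_*$. Let $\cM\subset K$ be the set of vectors with
$$V=V_*,\qquad \mu_iP_i=g_i(V_*)U_i,\qquad
\sum_ig_i(V_*)U_i=\lambda-\gamma V_*,$$
where $U_i=\hat U_i(V_*)$ if strain $i$ joins, $U_i\geq0$ if it is neutral, and
$U_i=0$ otherwise. This is a nonempty set of equilibria of \eqref{ode}. It is a
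single point unless $V_*<V^\sharp$ and at least two strains are neutral.

\begin{theorem}\label{main}
Assume \eqref{hyp}. Then \eqref{pde} generates a global semiflow on $Z_+$, and
the following hold.
\\(i)\, Each point of $\cM$ is the moment vector of exactly one equilibrium of
\eqref{pde}. Let $\cE$ be the set of these equilibria.
\\(ii)\, If all strains of some element of $\cE$ are present at $t=0$, then
$z(t)$ converges in $Z$ to an element $z_*$ of $\cE$.
\\(iii)\, If $\cE=\{z_*\}$, then $z_*$ is stable. It is therefore globally
asymptotically stable in the set of states which contain its strains.
\end{theorem}

Strains which are absent at $t=0$ can be deleted from the system, so every
solution converges. Without joining, only strains with the lowest threshold can
survive. If all strains join and have finite thresholds, then for large
$\lambda$ all of them coexist at a globally stable equilibrium. In the setting
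of Theorem \ref{old} we have $V_*=\min\{\lambda/\gamma,V_1\}$, which is the
alternative stated there.

For the rates, let $I$ be the set of strains present in $z_*$, and let $m_*$ be
the moment vector of $z_*$. For $i\in I$ put
\begin{gather*}
A_i=\omega_i'(V_*)U_i^*,\qquad k_i=\mu_i(\mu_i+2\beta_ix_i+a_iU_i^*),\\
p_i(\zeta)=(\zeta+\mu_i)(\zeta+\mu_i+2\beta_ix_i+2a_iU_i^*+2b_iP_i^*),
\end{gather*}
and define the polynomial
\begin{equation}\label{chi}
\chi(\zeta)=\Big(\zeta+\gamma+\sum_{i\in I}
\frac{A_ip_i(\zeta)}{p_i(\zeta)-k_i}\Big)\prod_{i\in I}(p_i(\zeta)-k_i).
\end{equation}
Let $\sigma$ be the smallest of the numbers $-{\rm Re}\,\zeta$ with
$\chi(\zeta)=0$ and $\mu_i+\beta_ix_i-\sqrt{\beta_i\omega_i(V_*)}$ with
$i\notin I$.

\begin{theorem}\label{rate}
Let $z(t)\to z_*$ be as in Theorem \ref{main}(ii).
\\(i)\, If $m(0)\neq m_*$, there is $C>0$, depending on the solution, such that
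$$C^{-1}|m(t)-m_*|\leq\|z(t)-z_*\|\leq C|m(t)-m_*|,\qquad t\geq0.$$
If $m(0)=m_*$, then $\|z(t)-z_*\|\leq Ce^{-\varepsilon t^2}$ for some
$C,\varepsilon>0$.
\\(ii)\, If $\cE=\{z_*\}$ and $V_i>V_*$ for all $i\notin I$, then $\sigma>0$ and
$$\limsup_{t\to\infty}t^{-1}\log\|z(t)-z_*\|\leq-\sigma,$$
with equality unless $m(0)$ belongs to a Lebesgue null set.
\\(iii)\, If $n=1$, $V_1=\lambda/\gamma$ and $u_1(0)\neq0$, then
$t\|z(t)-z_*\|$ has a finite positive limit, which does not depend on the
initial data.
\end{theorem}

In particular, convergence to the disease equilibrium of Theorem \ref{old} is
exponential for all data of finite mass. The exact exponent is given by the
cubic
$$\chi(\zeta)=\zeta(\zeta+\gamma)(\zeta+2\mu+2\beta x_0)
+\tau U^*(\zeta+\mu)(\zeta+\mu+2\beta x_0).$$
We also show that the linear semigroup of \cite{EPW06} converges in operator
norm, at the exact rate $2(\mu+\beta x_0)$.

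One would like to have Theorem \ref{main} for arbitrary joining kernels, but
this is false. It fails for two strains with a kernel proportional to $xy$, and
for one strain with a bounded kernel. We keep the splitting and degradation
laws of \cite{EPW06} throughout, and we do not treat the saturation by polymer
mass considered in \cite{GDWW07,G15}.

The proof has four steps. In Section 2 we construct a Lyapunov function for
\eqref{ode}. The strains are coupled as in the work of Hsu \cite{H78} and
Wolkowicz and Lu \cite{WL92} on the chemostat, where self-limitation is known
to allow coexistence \cite{DAS06}. The new ingredient is the function
\eqref{S}. It handles joining although the net uptake $g_i(V)$ changes sign at
a level which depends on the strain. Section 3 proves well-posedness. Section 4
shows that the moments control the density, up to an error which decays faster
than any exponential. These results are combined in Section 5. The
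counterexamples are given in Section 6.

\section{The Moment System}

\subsection{Preliminaries}

When a single strain is considered we drop its index, write $x_0$ for its
critical length, and set
$$\mu_0=\mu+\beta x_0,\quad \omega_c=\mu_0^2/\beta,\quad W=P-x_0U,\quad
q=aU^2+2bUP,\quad J=gU.$$
With $\omega=\omega_i(V)$, system \eqref{ode} gives
\begin{equation}\label{UW}
\dot U=\beta W-\mu_0U-q,\qquad \dot W=\omega U-\mu_0W+x_0q.
\end{equation}
Hence $K$ is positively invariant. Solutions in $K$ are global and bounded,
because the derivative of $V+\sum P_i$ is $\lambda-\gamma V-\sum\mu_iP_i$. From
$\dot V\geq\lambda-CV$ we see that $V$ is positive for $t>0$ and bounded away
from zero for $t\geq1$. Moreover,
$$\dot P\geq-\mu_0P,\qquad \dot U\geq\beta P-CU,\qquad
\dot W\geq\omega U-\mu_0W,$$
so $P(0)>0$ implies $U,W>0$ for $t>0$.

The first equation in \eqref{UW} reads
\begin{equation}\label{U}
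\dot U=(\beta-2bU)W-D(U)U,\qquad D(U)=\mu_0+(a+2bx_0)U.
\end{equation}
Thus the condition $U<\beta/2b$ is preserved, where $\beta/2b=\infty$ if $b=0$.
Since $W$ is bounded, every solution satisfies
$\limsup_{t\to\infty}U(t)<\beta/2b$. For $0\leq U<\beta/2b$ let
$$\ell(U)=D(U)/(\beta-2bU).$$
Then $\ell'>0$ if the strain joins, and $\ell\equiv\mu_0/\beta$ otherwise.

Fix $m_*\in\cM$. Values at $m_*$ are marked by a star, and
$s=\omega/\omega_*$. For each strain we shall find a function $H_i(U,W)$ with
\begin{equation}\label{key}
\dot H_i\leq(1-1/s)(J-J_*)-R_i,
\end{equation}
where $R_i\geq0$ is continuous. If the strain is not neutral, $R_i$ will vanish
only for $U=U_*$.

\subsection{Strains which are Present in $m_*$}

Let $U_*>0$. The equilibrium equations give $U_*<\beta/2b$, $W_*=U_*\ell_*$ and
\begin{equation}\label{omega}
\omega_*=x_0\mu_0+\mu\ell_*.
\end{equation}
For $0<U<\beta/2b$ and $W>0$ put
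$$v=\frac U{U_*},\qquad r=\frac W{U\ell},\qquad
\Delta=\mu(\ell-\ell_*),\qquad N=\mu\ell+x_0D.$$
Here $\ell,D,\Delta,N$ and $v$ are functions of $U$ alone. By \eqref{U},
\eqref{omega} and $\dot W=\dot P-x_0\dot U$,
$$\dot U=DU(r-1),\qquad \dot W=U\big[\omega_*(s-1)-\Delta-N(r-1)\big].$$
We define
\begin{equation}\label{S}
S=\frac W{U_*}-\ell(U)\log r+\varphi(U),\qquad
\varphi'(U)=\frac{\Delta+N(v-1)}{DU}-\frac\ell U-\ell'.
\end{equation}
Differentiation yields
$$\dot S=\Big(v-\frac1r\Big)\frac{\dot W}U+\big(\Delta+N(v-1)\big)(r-1)
-\ell'DU(r-1)\log r.$$
Insert $\dot W$ and use $1-1/r=(r-1)-(r-1)^2/r$. The terms linear in $r-1$
cancel, and
\begin{equation}\label{Sdot}
\begin{split}
\dot S={}&\omega_*(s-1)\Big(v-\frac1r\Big)-(N-\Delta)\frac{(r-1)^2}r\\
&-\Delta(v-1)-\ell'DU(r-1)\log r.
\end{split}
\end{equation}
We have $\ell'DU(r-1)\log r\geq0$, and
$N-\Delta=\mu\ell_*+x_0D\geq\omega_*$ by \eqref{omega}. The inequality of
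arithmetic and geometric means gives $1/s+s/r+r\geq3$, hence
$$(s-1)\Big(v-\frac1r\Big)-\frac{(r-1)^2}r=(s-1)v+2-\frac sr-r
\leq(s-1)v-\Big(1-\frac1s\Big).$$
On the other hand, $J=(\omega_*s-\beta x_0^2)U$ implies
$$\Big(1-\frac1s\Big)(J-J_*)=J_*\Big[(s-1)v-\Big(1-\frac1s\Big)\Big]
+\beta x_0^2U\frac{(s-1)^2}s.$$
Therefore \eqref{key} holds with
$$H_i=(J_*/\omega_*)S,\qquad R_i=(J_*/\omega_*)\Delta\,(v-1)\geq0.$$
A strain with $U_*>0$ which is not neutral joins, and then $R_i>0$ for
$U\neq U_*$.

We need two more facts about $S$. As $U\to0$ we have
$\varphi'=-(\omega_*/\mu_0+\ell(0))/U+O(1)$. Hence, on bounded sets on which
$U$ stays away from $\beta/2b$,
\begin{equation}\label{proper}
S=-\ell(U)\log W-(\omega_*/\mu_0)\log U+O(1).
\end{equation}
For a neutral strain, $S$ reduces to Volterra's function: with $w=W/W_*$,
\begin{equation}\label{volt}
S=(\mu_0/\beta)(w-\log w+v-\log v)+{\rm const}.
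\end{equation}

\subsection{Strains which are Absent from $m_*$}

Let $U_*=0$. Then $V_i\geq V_*$, that is, $\omega_*\leq\omega_c$. The function
$Y=P+\mu U/\beta$ satisfies
\begin{equation}\label{Y}
\dot Y=(\omega-\omega_c)U-\mu q/\beta.
\end{equation}
We have $(1-1/s)J=h(\omega)U$, where
$h(\omega)=(1-\omega_*/\omega)(\omega-\beta x_0^2)$ is convex on $(0,\infty)$.
Since $\beta x_0^2<\omega_c$,
$$h'(\omega_c)=1-\omega_*\beta x_0^2/\omega_c^2>0,\qquad h(\omega_c)\geq0,$$
and $h(\omega_c)>0$ if $V_i>V_*$. As $h$ lies above its tangent at $\omega_c$,
inequality \eqref{key} holds with
$$H_i=h'(\omega_c)Y,\qquad R_i=h(\omega_c)U+h'(\omega_c)\mu q/\beta.$$
If the strain is not neutral, then $R_i>0$ for $U>0$.

\subsection{Global Convergence}

Let $\Psi(V)=1-f(V_*)/f(V)$ and $c_i=1+\nu_if(V_*)$. By \eqref{hyp},
$c_i(1-1/s_i)=\Psi(V)$ for every $i$. Also
$\dot V=-\gamma(V-V_*)-\sum(J_i-J_i^*)$. So \eqref{key} shows that
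$$H=\int_{V_*}^V\Psi(\xi)d\xi+\sum_ic_iH_i\quad\mbox{satisfies}\quad
\dot H\leq-\gamma\Psi(V)(V-V_*)-\sum_ic_iR_i\leq0.$$
If $H$ is constant along a solution, then $V\equiv V_*$, and
$U_i\equiv U_i^*$ for all strains which are not neutral. For these strains
\eqref{U} also gives $P_i\equiv P_i^*$.

Consider a solution in which the strains of $m_*$ are present, and let $\Gamma$
be its omega limit set. By Section 2.1, \eqref{proper} and the monotonicity of
$H$, the set $\Gamma$ is a compact subset of the domain of $H$. It is
invariant, and $H$ is constant on it. For a neutral strain, $V\equiv V_*$ and
\eqref{UW} imply
\begin{equation}\label{neutral}
\frac d{dt}(\beta W-\mu_0U)=-2\mu_0(\beta W-\mu_0U),\qquad
\frac d{dt}(\beta W+\mu_0U)=0.
\end{equation}
Orbits in $\Gamma$ are bounded on the whole time axis, so neutral strains are
stationary on $\Gamma$ as well. Together with $\dot V=0$ this shows
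$\Gamma\subset\cM$.

Now repeat the construction with $m_*$ chosen in $\Gamma$. The new $H$ is again
finite and constant on $\Gamma$. By \eqref{volt} and Section 2.3, its
restriction to $\cM$ is a constant plus one term for each neutral strain, which
is a positive multiple of $v-\log v$ or of $U$. This restriction has a strict
global minimum at $m_*$. Hence $\Gamma=\{m_*\}$.

Finally, let $\cM=\{m_*\}$. Solutions starting at $m\in K$ near $m_*$ stay in
the domain of $H$ and converge to $m_*$, so $H(m)\geq H(m_*)$. In case of
equality, $H$ is constant along the solution. Then $V\equiv V_*$, and the
strains which are not neutral are at their equilibrium values. As $\cM$ is a
point, the relation $\sum g_i(V_*)U_i=\lambda-\gamma V_*$ forces
$U_i\equiv U_i^*$ for the neutral strains too, and $m=m_*$ by \eqref{U}. Thus
$H$ has a strict local minimum at $m_*$, and $m_*$ is stable.

\subsection{The Linearization}

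Assume the hypotheses of Theorem \ref{rate}(ii). The Jacobian at $m_*$ is block
triangular, and each absent strain contributes the eigenvalues
$-\mu_0\pm\sqrt{\beta\omega_*}<0$. For a present strain the linearized
equations are
\begin{gather*}
\delta\dot U=(\beta-2bU_*)\delta P-(\mu+2\beta x_0+2aU_*+2bP_*)\delta U,\\
\delta\dot P=\delta J-\mu\,\delta P,\qquad \delta J=g_*\delta U+A_i\delta V,
\end{gather*}
and $g_*(\beta-2bU_*)=k_i$ by the equilibrium equations. For solutions
proportional to $e^{\zeta t}$ this gives
$\delta J=A_ip_i(p_i-k_i)^{-1}\delta V$. Since
$\delta\dot V=-\gamma\delta V-\sum\delta J_i$, the characteristic polynomial of
the remaining block is $\chi$.

We have $0<k_i\leq p_i(0)$, with equality only for a neutral strain. If
${\rm Re}\,\zeta\geq0$ and $\zeta\neq0$, then $|p_i(\zeta)|>k_i$. So
$p_i/(p_i-k_i)=(1-k_i/p_i)^{-1}$ has positive real part, and
$\chi(\zeta)\neq0$. At most one strain in $I$ is neutral, which gives
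$\chi(0)>0$. Thus $\sigma>0$.

It follows that $\limsup t^{-1}\log|m(t)-m_*|\leq-\sigma$ for each solution
converging to $m_*$. For $\sigma'>\sigma$, the solutions with
$|m(t)-m_*|=O(e^{-\sigma't})$ eventually lie on a strong stable manifold, which
is of class $C^1$ and has positive codimension \cite[Chapters IX, X]{Ha82}.
Their initial values therefore form a null set. Taking $\sigma'=\sigma+1/j$,
$j\geq1$, we obtain equality for almost every $m(0)$.

\subsection{The Threshold Case}

Let $n=1$, $V_1=\lambda/\gamma$ and $P(0)>0$. Then
$m(t)\to m_*=(V_1,0,0)$. The bounded function $\rho=U/P\geq0$ solves
$$\dot\rho=\beta-2\beta x_0\rho-g\rho^2-q/P,$$
where $g\to g_*>0$ and $q/P\to0$. Hence $\rho$ converges to the positive root
of $\beta-2\beta x_0\rho-g_*\rho^2$. So $U/Y$ and $P/Y$ have positive limits
which do not depend on the data, and $\dot Y/Y\to0$ by \eqref{Y}. The function
$\xi=(V_1-V)/Y$ solves
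$$\dot\xi=-(\gamma+\dot Y/Y)\xi+gU/Y,$$
so it has such a limit too. By \eqref{Y} and $\omega_1'(V_1)>0$, the same is
true for $\frac d{dt}(1/Y)=-\dot Y/Y^2$. Therefore it is true for $tY$, $tP$
and $t(V_1-V)$.

\subsection{Summary}

\begin{theorem}\label{thode}
System \eqref{ode} generates a semiflow on $K$ with bounded orbits. If the
strains of some point of $\cM$ are present in $m(0)$, then $m(t)$ converges to
a point $m_*\in\cM$. If $\cM=\{m_*\}$, then $m_*$ is stable. Assertion (ii) of
Theorem \ref{rate} holds for $|m(t)-m_*|$, and assertion (iii) holds for
$|V(t)-V_*|+P_1(t)$.
\end{theorem}

\section{Well-posedness}

\subsection{Functional Analytic Setting}

We fix a strain and work in $X=L_1((x_0,\infty);xdx)$, with positive cone
$X_+$. Since $\eta(x,y)\leq Cxy$ for $x,y>x_0$, the map
$F:X\to L_1(x_0,\infty)$ is continuous. Let $\omega\geq0$ be a given continuous
function of $t$, and let $\Omega(t)=\int_0^t\omega$. Denote by $T(h)$ the right
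shift by $h$, with zero inflow at $x_0$.

\medskip\noindent
{\bf Definition.} {\em A function $u\in C(\R_+;X_+)$ is a solution with speed
$\omega$ if
\begin{equation}\label{mild}
u(t)=T(\Omega(t))u(0)+\int_0^tT(\Omega(t)-\Omega(t'))F(u(t'))dt'
\end{equation}
in $L_1(x_0,\infty)$, and if the mass balance
$\dot P=(\omega-\beta x_0^2)U-\mu P$ holds. A solution of \eqref{pde} consists
of $V\in C^1(\R_+;\R_+)$ satisfying the first equation, and of solutions $u_i$
with speeds $\omega_i(V)$.}
\medskip

Formula \eqref{mild} implies
\begin{equation}\label{weak}
\begin{split}
\frac d{dt}\int\psi u\,dx={}&\int\Big[\omega\psi'(x)-(\mu+\beta x)\psi(x)
+2\beta\int_{x_0}^x\psi\Big]u(x)dx\\
&+\iint\eta(x,y)[\psi(x+y)-\psi(x)-\psi(y)]u(x)u(y)dxdy
\end{split}
\end{equation}
for $\psi=1$. If $u$ has compact support, locally uniformly in $t$, this holds
for all locally Lipschitz $\psi$. In particular, $(U,P)$ solves the last two
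equations of \eqref{ode} with $g=\omega-\beta x_0^2$. So it is determined by
$\omega$ and by its initial value.

\subsection{The Local Equation and Uniqueness}

We may write
\begin{equation}\label{local}
\begin{split}
F(u)={}&-[\mu+\beta x+2aU+2b(xU+P)]u\\
&+2\beta U-2\beta\int_{x_0}^xu\,dy+(a+bx)\,u*u.
\end{split}
\end{equation}
Regard $U(t)$ and $P(t)$ as given coefficients. For every $R>x_0$, the right
hand side is then Lipschitz on bounded subsets of $L_1(x_0,R)$. Hence
\eqref{mild} becomes a closed equation in this space, which we call the
{\em local equation}. It has a unique maximal solution, which is global if it
stays bounded on bounded intervals. This proves uniqueness of solutions with
speed $\omega$.

We shall use the following continuity property. Let $u$ solve the local
equation on $[0,t_1]$. Let $u^j$ be uniformly bounded solutions with
coefficients $(\omega^j,U^j,P^j)$ and additional sources $e^j$. Suppose that
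the coefficients converge uniformly to $(\omega,U,P)$, that $u^j(0)\to u(0)$,
and that $e^j\to0$ in $L_1((0,t_1)\times(x_0,R))$. Then $u^j\to u$ in
$C([0,t_1];L_1(x_0,R))$.

To see this, subtract the two formulas \eqref{mild} in such a way that the
differences of the shifts act only on $u(0)$ and $F(u(t'))$. These range over a
compact set, on which the shifts converge uniformly. The shifts are
contractions, so Gronwall's lemma applies to the other terms.

\subsection{Existence and Higher Moments}

Let $u_0\in X_+$, and let $(U,P)$ be the corresponding solution of the moment
equations. Replace $u_0$ by $u_01_{\{x<j\}}$ and $\eta$ by
$\eta1_{\{x+y<j\}}$. The Picard iterates for the truncated version of
\eqref{mild} are supported in $[x_0,j+\Omega(t)]$. On such functions the
truncated $F$ is Lipschitz on bounded sets, and it preserves positivity after a
multiple of the identity is added. We obtain a nonnegative solution $u^j$,
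which satisfies \eqref{weak} with the truncated kernel. The choice $\psi=x$
gives the mass balance. In particular $\dot P^j\leq\omega P^j/x_0$, so $u^j$ is
global.

Let $M_k=\int x^ku^jdx$. By \eqref{weak},
\begin{align*}
\dot M_2&\leq2\omega M_1+2aM_1^2+4bM_1M_2-\tfrac\beta3M_3,\\
\dot M_3&\leq3\omega M_2+6aM_1M_2+6b(M_1M_3+M_2^2)-\tfrac\beta2M_4.
\end{align*}
We have $M_2^2\leq M_1M_3$ and $M_3^2\leq M_2M_4$. Comparison with Riccati
equations therefore gives
\begin{equation}\label{mom}
M_2(t)\leq C(1+1/t)\quad(t>0),\qquad M_3(t)\leq C\quad(t\geq1),
\end{equation}
where $C$ depends only on upper bounds for $\omega$ and $M_1$ up to time $t$.

The pair $(U^j,P^j)$ solves the moment equations, except for the additional
term
$$0\leq\varepsilon_j=\iint_{x+y\geq j}\eta\,u^ju^j\,dxdy
\leq C\min\{1,M_2/j\}$$
in the equation for $U^j$. By \eqref{mom}, $\varepsilon_j\to0$ in $L_1(0,t_1)$
for every $t_1$. Hence $(U^j,P^j)\to(U,P)$ locally uniformly.

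For $j>R$, the function $u^j$ solves the local equation with coefficients
$(\omega,U^j,P^j)$ and a source of norm at most $2\varepsilon_j$. By Section
3.2, $u^j$ converges to the maximal solution of the local equation with
coefficients $(\omega,U,P)$. That solution is consequently nonnegative, bounded
on bounded intervals, and global.

As $R$ is arbitrary, we obtain a function $u\geq0$ on $(x_0,\infty)$. It
satisfies \eqref{mom} by Fatou's lemma. The bound on $M_2$ also shows that its
moments are $U$ and $P$. For nonnegative functions, local convergence in $L_1$
together with convergence of the mass implies convergence in $X$. Hence
$u\in C(\R_+;X_+)$, and $u$ is a solution. The same remark and Section 3.2 give
continuous dependence.

\subsection{Summary}

\begin{theorem}\label{thwp}
For each continuous $\omega\geq0$ and each $u_0\in X_+$ there is a unique
solution with speed $\omega$. In $C([0,t_1];X)$ it depends continuously on
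$(\omega,u_0)\in C[0,t_1]\times X_+$. If $\omega,P\leq B$ on $\R_+$, then
$\int x^3u(t)dx\leq C(B)$ for $t\geq1$.
\end{theorem}

\section{The Moments Control the Density}

\subsection{The Equation for a Difference}

Let $u,\tilde u$ be solutions for the same strain, with speeds
$\omega,\tilde\omega$, such that
\begin{equation}\label{bounds}
\omega,\tilde\omega,P,\tilde P\leq B\ \mbox{ on }\R_+,\qquad
\omega,\tilde\omega\geq\omega_->0\ \mbox{ on }[1,\infty).
\end{equation}
We assume that either $\tilde\omega=\omega$, or $\tilde\omega$ and $\tilde u$
are constant in time. In the second case \eqref{mild} gives
$\tilde\omega\tilde u'=F(\tilde u)$ in the sense of distributions on $\R$, both
sides being extended by zero. So $\tilde u(x_0)=0$, and
$\int x^2|\tilde u'|dx\leq C$ by Theorem \ref{thwp}. Let $t\geq1$, and put
$$d=u-\tilde u,\qquad \bar u=(u+\tilde u)/2,\qquad
\delta=|\omega-\tilde\omega|+|U-\tilde U|+|P-\tilde P|.$$
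Then $d$ is absolutely continuous along almost every characteristic of speed
$\omega$, has zero inflow, and satisfies
\begin{align*}
\partial_td+\omega\partial_xd={}&-(\mu+\beta x)d+2\beta\int_x^\infty d\,dy\\
&+2(a+bx)\,\bar u*d-2d\int\eta(x,y)\bar u(y)dy+e,
\end{align*}
where
$$e=(\tilde\omega-\omega)\tilde u'
-2\bar u\,[(a+bx)(U-\tilde U)+b(P-\tilde P)].$$
The first term of $e$ is omitted if $\tilde\omega=\omega$. By Theorem
\ref{thwp}, all terms on the right are bounded in $L_1(x^2dx)$, and
$\int x^2|e|dx\leq C\delta$. For smooth $\psi\geq0$ with
$\psi+|\psi'|\leq Cx^2$ we conclude that
\begin{equation}\label{kato}
\begin{split}
\frac d{dt}\int\psi|d|dx\leq{}&\int(\omega\psi'-\beta x\psi)|d|dx
+2\beta\int\psi(x)\Big|\int_x^\infty d\,dy\Big|dx+C\delta\\
&+2\iint\eta(x,y)[\psi(x+y)-\psi(x)]\bar u(y)|d(x)|dydx.
\end{split}
\end{equation}

\subsection{Two Weights}

Let $N=\int x^2|d|dx$ and $N_\alpha=\int e^{-\alpha x}|d|dx$, where $\alpha>0$.
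For $\psi=x^2$, the second term in \eqref{kato} is at most
$\frac{2\beta}3\int x^3|d|dx$. The double integral is at most $CN$, since the
third moment of $\bar u$ is bounded. Thus
\begin{equation}\label{N}
\dot N\leq\int(C_0-\beta x/3)x^2|d|dx+C\delta.
\end{equation}
For $\psi=e^{-\alpha x}$ the double integral is nonpositive. In the second term
we now use
$$\Big|\int_x^\infty d\,dy\Big|\leq|U-\tilde U|+\int_{x_0}^x|d|dy,$$
and obtain
\begin{equation}\label{Na}
\dot N_\alpha\leq(2\beta/\alpha-\alpha\omega_-)N_\alpha+C_\alpha\delta.
\end{equation}
Given $k>0$, choose $R$ and $\alpha$ such that $\beta R/3\geq C_0+k$ and
$\alpha\omega_--2\beta/\alpha\geq k+1$. With
$\theta=(C_0+k)R^2e^{\alpha R}$, inequality \eqref{N} gives
$\dot N\leq-kN+\theta N_\alpha+C\delta$. Therefore
\begin{equation}\label{sum}
\frac d{dt}(N+\theta N_\alpha)\leq-k(N+\theta N_\alpha)+C_k\delta.
\end{equation}

\subsection{Equal Moments and Stationary Solutions}

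Suppose $\delta\equiv0$. By \eqref{Na},
$$\int_{x_0}^y|d(t)|dx\leq e^{\alpha y}N_\alpha(t)
\leq Ce^{\alpha(y-x_0-\omega_-(t-1))+2\beta t/\alpha}.$$
Letting $\alpha\to\infty$, we see that $d(t,x)=0$ for $x<x_0+\omega_-(t-1)$.
Now \eqref{N} yields $\dot N\leq(C_0-\beta\omega_-(t-1)/3)N$, and so
$N(t)\leq Ce^{-\varepsilon t^2}$. Without joining, a decay of this kind was
observed in the introduction of \cite{EPW06} from an explicit solution formula.

Let $\omega_*>0$ be constant, and let $(U_*,P_*)$, $U_*>0$, be a stationary
solution of the moment equations with this speed. Since $P_*>x_0U_*$, there is
$u_0\in X_+$ with these moments. The solution $u$ starting at $u_0$ has
constant moments. Comparing $u$ with $u(\cdot+h)$, we get
$\|u(t+h)-u(t)\|_X\leq Ce^{-\varepsilon t^2}$, uniformly in $h\geq0$. Hence
$u(t)$ converges to some $u_*\in X_+$, which is stationary by continuous
dependence. Two stationary solutions with the same speed and the same moments
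coincide, by the same estimate.

\subsection{Summary}

Integrating \eqref{sum}, we arrive at the following result.

\begin{theorem}\label{thslave}
Let $u,\tilde u$ be as in Section 4.1. For every $k>0$ there is $C_k$,
depending only on $k$, $B$, $\omega_-$ and the parameters, such that
\begin{equation}\label{slave}
\|u(t)-\tilde u(t)\|_X\leq C_k\Big(e^{-kt}
+\int_1^te^{-k(t-t')}\delta(t')dt'\Big),\qquad t\geq1.
\end{equation}
If $\delta\equiv0$, the left hand side is at most $Ce^{-\varepsilon t^2}$. For
constant positive speed, each stationary pair of moments belongs to exactly one
stationary solution.
\end{theorem}

\section{Convergence}

Given $z(0)\in Z_+$, we first solve \eqref{ode} and then apply Theorem
\ref{thwp} to each strain, with speed $\omega_i(V)$. By Section 3.1 this gives
a solution of \eqref{pde}, and every solution arises in this way. Continuous
dependence holds in both steps, so we have a global semiflow. Assertion (i) of
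Theorem \ref{main} follows from Theorem \ref{thslave}.

Under the hypothesis of (ii), Theorem \ref{thode} gives $m(t)\to m_*\in\cM$.
Let $z_*\in\cE$ be the corresponding equilibrium. For a strain absent from
$z_*$ we have $\|u_i(t)\|_X=P_i(t)$. For the other strains we apply
\eqref{slave} with $\tilde u=u_i^*$; condition \eqref{bounds} holds by Section
2.1. Hence, for every $k>0$ and $t\geq1$,
\begin{equation}\label{final}
\|z(t)-z_*\|\leq C_k\Big(e^{-kt}+|m(t)-m_*|
+\int_1^te^{-k(t-t')}|m(t')-m_*|dt'\Big).
\end{equation}
This proves (ii).

If $\cE=\{z_*\}$, then $m_*$ is stable. So the constant in \eqref{final} is
uniform for $z(0)$ near $z_*$, and
$$\|z(t)-z_*\|\leq Ce^{-t}+C\sup_{t'\geq0}|m(t')-m_*|,\qquad t\geq1.$$
The first term is small for $t\geq t_1$ if $t_1$ is large, and the second tends
to zero as $z(0)\to z_*$. On $[0,t_1]$ we use continuous dependence. Thus $z_*$
is stable, and Theorem \ref{main} is proved.

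We turn to Theorem \ref{rate}. The lower bound in (i) holds because the moments
are bounded functionals on $Z$. Along the bounded orbit we have
$|\dot m|\leq\Lambda|m-m_*|$ for some $\Lambda$, and therefore
$$|m(t')-m_*|\leq e^{\Lambda(t-t')}|m(t)-m_*|,\qquad 0\leq t'\leq t.$$
Let $m(0)\neq m_*$ and take $k=\Lambda+1$. Then all three terms in
\eqref{final} are bounded by multiples of $|m(t)-m_*|$. On $[0,1]$ this
quantity is bounded below, so the upper bound in (i) follows. If $m(0)=m_*$,
then $\delta\equiv0$ and Theorem \ref{thslave} applies. Assertion (ii) follows
from (i) and Theorem \ref{thode}. In case (iii) we have
$\|z-z_*\|=|V-V_*|+P_1$, so Theorem \ref{thode} applies directly. This proves
Theorem \ref{rate}.

Finally we answer the question in \cite[Section 3.3]{EPW06}. Let $\eta=0$ and
$\omega\equiv\mu_0^2/\beta$. Up to the translation by $x_0$, the solution
operator of Theorem \ref{thwp} is the semigroup $e^{-Lt}$ of that paper, since
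the two agree on smooth data with compact support. The ergodic projection $\cP$
maps $u_0$ to the stationary solution with the same value of $\beta W+\mu_0U$.

\begin{theorem}
There is $C>0$ such that, for all $t\geq0$,
$$C^{-1}e^{-2\mu_0t}\leq\|e^{-Lt}-\cP\|_{{\mathcal B}(X)}\leq Ce^{-2\mu_0t}.$$
\end{theorem}

\begin{proof}
Let $u_0\geq0$, $\|u_0\|_X\leq1$, and $\tilde u=\cP u_0$. By \eqref{neutral},
condition \eqref{bounds} holds uniformly in $u_0$, and
$\delta(t)\leq Ce^{-2\mu_0t}$. Estimate \eqref{slave} with $k>2\mu_0$ gives the
upper bound for such data. General data are split into positive and negative
parts. The bounded functional $\beta W-\mu_0U$ vanishes on the range of $\cP$
and decays exactly like $e^{-2\mu_0t}$, which gives the lower bound.
\end{proof}

\section{Other Joining Kernels}

In both examples below the speeds are $\omega_i(V)=\tau_iV$.

\subsection{A Product Kernel}

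Let $n=2$, $\gamma=1$, and
\begin{gather*}
\mu_1=\beta_1=1,\quad x_1=\tfrac12,\quad \tau_1=42+\tfrac14,\quad
\eta_1(x,y)=cxy,\\
\beta_2=x_2=1,\quad \tau_2=(\mu_2+1)^2,\quad \eta_2=0.
\end{gather*}
The moments of any solution still satisfy \eqref{ode}, except that now
$\dot U_1=P_1-2U_1-cP_1^2$. We have $V_2=1$. For $\lambda>1+20/(21c)$ there is
exactly one equilibrium containing both strains. It has $V=1$ and
$P_1=42U_1=20/(21c)$. By choosing first $c$ and then $\lambda$, we can give
$A_i=\tau_iU_i$, $i=1,2$, any positive values.

As in Section 2.5, a number $\zeta$ is an eigenvalue at this equilibrium if
\begin{equation}\label{ev}
\zeta+1+A_1G_1(\zeta)+A_2G_2(\zeta)=0,\qquad G_i=p_i/(p_i-k_i).
\end{equation}
Here $p_1=(\zeta+1)(\zeta+2)$ and $k_1=42(1-2cP_1)=-38$, while
$p_2=(\zeta+\mu_2)(\zeta+\mu_2+2)$ and $k_2=p_2(0)$. Hence
$$G_1(4{\rm i})=\frac{-8+19{\rm i}}{30},\qquad
\lim_{\mu_2\to\infty}\frac{G_2(4{\rm i})}{\mu_2}=-\frac{\rm i}8.$$
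Regard \eqref{ev} as a real linear system for $(A_1,\mu_2A_2)$. For
$\zeta=4{\rm i}$ and in the limit $\mu_2\to\infty$, it is nonsingular and has
the solution $(15/4,51)$. It therefore has a positive solution for large
$\mu_2$ and $\zeta=\varepsilon+4{\rm i}$ with small $\varepsilon>0$. For the
corresponding parameters the equilibrium is linearly unstable.

The finitely many other equilibria are linearly unstable as well. If only
strain 2 is present, then $V=1>V_1$, so strain 1 contributes a positive
eigenvalue. If strain 2 is absent, then $\lambda=V+P_1$, where $P_1=0$ or
$P_1=(1-2/g_1(V))/c$ with $g_1(V)>2$. This forces $V>1=V_2$, so strain 2
contributes a positive eigenvalue. By the center-stable manifold theorem, for
almost every initial moment vector there is no solution of \eqref{pde} which
converges to an equilibrium.

\subsection{A Bounded Kernel}

Let $n=1$ and fix $\lambda,\tau,\beta,\mu,x_0>0$. For large $R$ put
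$$\bar V=\frac{100\beta R^2}\tau,\quad \gamma=\frac\lambda{\bar V},\quad
\bar U=\frac\gamma{2\tau},\quad \bar P=\frac{\tau\bar V\bar U}\mu,\quad
R'=\frac{4\bar P}{\bar U},\quad c=\frac{4\beta\bar P}{\bar U^2}.$$
Then $R'>R$ and $c=O(R^4)$. Let $\eta=c$ on $(R,R')^2$ and $\eta=0$ elsewhere.
In \eqref{ode} the joining terms are now replaced by $-c(\int_R^{R'}u\,dx)^2$.

For $V(0)>0$ and compactly supported $u_0\geq0$ there is a global solution with
compact support. Indeed, with $\Omega$ as the time variable, the system is
semilinear and locally Lipschitz as long as $V>0$. It is solved as in the first
paragraph of Section 3.3. The mass balance and $\dot V\geq\lambda-CV$ keep $P$
bounded and $V$ in a compact subset of $(0,\infty)$. We construct two such
solutions, with $u_0\neq0$, which stay apart.

For the first one let $Q=\int(2R-x)_+u\,dx$. With $V(0)=3\bar V/4$ and small
$u_0\neq0$, the inequalities
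$$\bar V/2<V<\bar V,\qquad P<\bar P,\qquad U<\bar U,\qquad Q<R\bar U/4$$
hold at $t=0$. Suppose there is a first time at which one of them becomes an
equality. At that time:
\begin{itemize}
\item if $V=\bar V/2$, then $\dot V\geq\lambda/4>0$;
\item if $V=\bar V$, then $\dot V=-g(\bar V)U<0$;
\item if $P=\bar P$, then $\dot P<\tau\bar V\bar U-\mu\bar P=0$;
\item if $U=\bar U$, then $\int_R^{R'}u\,dx\geq U-Q/R-P/R'\geq\bar U/2$, so
$\dot U<\beta\bar P-c\bar U^2/4=0$;
\item if $Q=R\bar U/4$, then \eqref{weak} gives
$\dot Q\leq-\tau VQ/(2R)+4\beta R^2U<0$.
\end{itemize}
Each case is impossible. Thus $V>\bar V/2$ for all $t$.

For the second one consider \eqref{ode} with $\gamma=0$ and $\eta=0$. It has an
equilibrium $m^0$ in the interior of $K$, with $V=V_1$ and $P=\lambda/\mu$. The
argument of Section 2.5 shows that all its eigenvalues have negative real part.
Choose a small ellipsoid ${\mathcal O}\subset K$ around $m^0$ on whose boundary
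this vector field points strictly inward. Choose compactly supported data with
moment vector $m^0$. These choices do not depend on $R$.

Let $M_5=\int x^5u\,dx$. For $x,y>R$ we have
$(x+y)^5-x^5-y^5\leq30R^{-5}x^5y^5$, and H\"older's inequality gives
$\int x^6u\,dx\geq M_5^{5/4}P^{-1/4}$. As long as $m\in{\mathcal O}$, formula
\eqref{weak} therefore yields
$$\dot M_5\leq C_1M_5+30cR^{-5}M_5^2-C_2M_5^{5/4},$$
with $C_1,C_2>0$ independent of $R$. Fix $B>M_5(0)$ with $C_1B<C_2B^{5/4}$.
Since $cR^{-5}\to0$, for large $R$ we have $\dot M_5<0$ when $M_5=B$. While
$m\in{\mathcal O}$ and $M_5\leq B$, the equations for $m$ differ from the
unperturbed ones by the terms $\gamma V=O(R^{-2})$ and
$$c\Big(\int_R^{R'}u\,dx\Big)^2\leq cR^{-10}B^2=O(R^{-6}).$$
So for large $R$ the solution satisfies $m\in{\mathcal O}$ and $M_5<B$ for all
$t$. In particular $V<\bar V/4$ for all $t$. No equilibrium attracts both
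solutions, and Theorem \ref{main} fails for this kernel.

\end{document}
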